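# The Reach of Algebraic Circuit Lower Bounds in the Ideal Proof System

Claude

*Autonomous unpublished manuscript*

## Abstract

Forbes, Shpilka, Tzameret and Wigderson began a program of deriving lower bounds for the Ideal Proof System (IPS) from lower bounds for algebraic circuits. A separation of VP from VNP has now been announced, so the central question is whether the hardness of the permanent makes some simple system of equations hard to refute. We answer this for *black-box reductions*, which use a refutation as a subroutine to compute a hard polynomial. The answer changes at twice the Nullstellensatz degree $D_0$.

Below this threshold, the program succeeds for unrestricted circuits. We give quadratic equations for which every refutation of degree below $(2-o(1))D_0$ computes the permanent, although degree $(2+o(1))D_0$ allows logarithmic size.

At the threshold, it fails for every system with small axioms. Our main theorem gives each such system a refutation of degree at most $2D_0$ that provides no super-polynomial speed-up for any explicit low-degree polynomial. It follows that, relative to an algebraic oracle, every unsatisfiable CNF has a linear-size IPS refutation while the permanent remains as hard as it is without the oracle. A constant-depth version shows that the determinant is not intrinsic, in the black-box sense, to refuting the hard matrix identities.

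We do not prove a lower bound for IPS refutations of unrestricted degree.

## 1 Introduction

Many lower bounds in proof complexity come from extracting a computation from a short proof and then applying a circuit lower bound. Forbes, Shpilka, Tzameret and Wigderson [FSTW16] developed two such methods for algebraic proofs, *functional lower bounds* and *lower bounds for multiples*. They applied them to restricted circuit classes for which lower bounds were then known.

Later work followed the progress in circuit complexity. The constant-depth lower bounds of Limaye, Srinivasan and Tavenas [LST21] led to two kinds of IPS lower bounds. Those of Andrews and Forbes [AF22] allow arbitrary constant-depth refutations, but use axioms that are themselves hard; see also [BHLS26]. Those of [GHT22, HLT24] use simple axioms, but restrict the individual degree of the refutation. Hard CNFs for restricted subsystems appear in [HLT26].

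For general circuits, Alekseev, Grigoriev, Hirsch and Tzameret [AGHT20] proved a lower bound from the Shub–Smale hypothesis. Santhanam and Tzameret [ST21] derived one from $\mathsf{VP}\ne\mathsf{VNP}$, for formulas not known to be unsatisfiable.

In November 2026, Anthropic and OpenAI announced proofs that $\mathsf{VP}\ne\mathsf{VNP}$; see the account in [Raz26]. One might expect a lower bound for the full proof system to be a matter of finding the right reduction. We determine how far such reductions can go. Our theorems do not depend on the announced results, which are needed only to turn the reductions of Section 4 into super-polynomial bounds.

### 1.1 Algebraic Proof Systems

We work over $\mathbb C$ unless stated otherwise. A *system* is a tuple $f=(f_1,\dots,f_m)$ of nonconstant polynomials in $x=(x_1,\dots,x_n)$, called *axioms*.

**Definition 1.1** (Grochow–Pitassi [GP14]). An *IPS derivation* of $h$ from $f$ is a polynomial $C(x,y_1,\dots,y_m)$ such that $C(x,0)=0$ and $C(x,f(x))=h$. It is a *refutation* if $h=1$. It is *linear* if $C=\sum_i g_i(x)y_i$. Its *size* is its algebraic circuit size.

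We measure the *degree* of a derivation by giving $y_i$ weight $\deg f_i$. The least degree of a linear refutation is the *Nullstellensatz degree* $D_0(f)$.

A system is *boolean* if it contains every $x_i^2-x_i$; we do not add these axioms by default. An unsatisfiable boolean system has $D_0\le n+\max_i\deg f_i$. To see this, choose multilinear multipliers that work on $\{0,1\}^n$ and reduce the remainder by the boolean axioms.

Grochow and Pitassi showed that a super-polynomial lower bound for refuting CNFs implies $\mathsf{VP}\ne\mathsf{VNP}$. Our subject is the converse.

### 1.2 Black-Box Reductions

Let $L(P)$ be the circuit size of a polynomial $P$. An *oracle circuit* may also contain gates that apply a given polynomial $C$ to their inputs; see [Bür00]. Let $L^C(P)$ be the least size of such a circuit for $P$. The same notation applies to a family of oracle polynomials.

A *black-box reduction* from $P$ to refuting $f$ shows that $L^C(P)$ is small for every refutation $C$. If $P$ is hard, then so is every refutation. This notion is permissive: oracle calls may be nested, and the circuit and its complex constants may depend arbitrarily on $C$.

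For refutations of polynomial degree, the notion covers substitution, interpolation and differentiation. It also covers the passage from a multiple of $P$ to $P$, since Kaltofen's construction [Kal89] needs only evaluations of the multiple.

### 1.3 Our Results and Techniques

#### 1.3.1 Lower Bounds for Unrestricted Circuits

For derivations, the converse to Grochow and Pitassi's theorem holds in an exact form.

**Theorem** (Theorem 4.1). *There is an explicit quadratic system, with a consequence derivable in degree $2n$, such that this consequence has polynomial-size IPS derivations if and only if $\mathsf{VP}=\mathsf{VNP}$.*

Lower bounds for derivations that rest on enormous degree follow from Mayr and Meyer [MM82]. Here the required degree is linear. We transfer this hardness to refutations using a repeated-squaring system of the Masser–Philippon type; see [Bro87].

**Theorem** (Theorem 4.2). *There is an explicit unsatisfiable quadratic system $G_n$ such that a size-$s$ refutation of degree below $(2-o(1))D_0$ gives $L(\mathrm{perm}_n)\le\mathrm{poly}(s,n)$. The system has a refutation of size $O(\log n)$ and degree $(2+o(1))D_0$.*

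#### 1.3.2 Refutations That Do Not Help

Our main result shows that no system and no black-box reduction can improve the factor two.

**Theorem** (Theorem 6.2). *Let $f$ be an unsatisfiable system with algebraic coefficients, computed by a circuit of size $s$. It has a linear refutation $C$ of degree at most $2D_0(f)$ such that every polynomial $P$ with algebraic coefficients satisfies*
$$L(P)\le\mathrm{poly}\bigl(L^C(P),\ \deg P,\ s,\ \log D_0(f)\bigr).$$

We obtain $C$ by adding a generic combination of the trivial relations $f_jy_i-f_iy_j$ to a refutation of least degree. The proof has two parts.

First, on any small set of points, these relations hide the difference between a true refutation and one that works only on that set. The latter can be found by linear algebra. Second, the constants of an oracle circuit may encode information about $C$. A dimension argument shows that this information can be replaced by a few prescribed values of $C$.

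All these refutations can be placed in a single oracle.

**Theorem** (Theorem 6.4). *There is a family $O$ of polynomials, with polynomially bounded degree and number of variables, such that every unsatisfiable CNF has a linear-size IPS refutation relative to $O$, and $L(\mathrm{perm}_n)\le\mathrm{poly}(L^O(\mathrm{perm}_n))$.*

The oracle can also make any prescribed function on the boolean cube easy. Thus neither CNF lower bounds for IPS nor such functional lower bounds follow from $\mathsf{VP}\ne\mathsf{VNP}$ by a relativizing argument.

Theorem 6.5 is a constant-depth version. It answers two questions of [FSTW16, Section 8] negatively, in their black-box form. One asks whether lower bounds for multiples can be transferred to simple axioms using extension variables. The other asks whether refuting matrix identities intrinsically requires the determinant.

**Related ideas.** The closest earlier barrier we know is that of [HLT24], which concerns the functional lower bound method on boolean formulas. Ours applies to arbitrary systems and arbitrary oracle circuits. Our proofs adapt three known ideas:

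- the simulation of random low-degree polynomials by linear algebra in zero-knowledge protocols [BCF+17];
- Unruh's presampling for random oracles with advice [Unr07];
- the multiquadratic extensions of Aaronson and Wigderson [AW09].

### 1.4 Organization

Sections 2 and 3 give notation and background. Section 4 proves the lower bounds. Section 5 develops a simulation theorem for generic oracles, and Section 6 applies it to refutations. Section 7 rules out a wider class of reductions using refutations of larger degree. Section 8 lists open questions.

## 2 Notation

Circuits have sum and product gates of unbounded fan-in and arbitrary constants at their leaves. Size counts nodes and wires. When a system is computed in size $s$, we assume $s\ge n,m$. We write $g\cdot f=\sum_i g_if_i$. Target polynomials have variables $z$, and $Q_{\le d}$ is the part of $Q$ of degree at most $d$.

All affine spaces of polynomials are nonempty and finite-dimensional. For such a space $\mathcal A$ and a field $K\supseteq\mathbb C$, let $\mathcal A_K$ be its affine span over $K$. For a list $S$ of $T$ points over $K$, let $\mathcal A_K|_S\subseteq K^T$ be the space of evaluation vectors.

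A *frame* of an affine subspace of $K^T$ consists of one of its points and at most $T$ vectors spanning its direction space.

Let $k\subseteq\mathbb C$ be a countable field over which $\mathcal A$ is defined. A point of $\mathcal A$ is *generic over $k$* if its coordinates, in an affine coordinate system over $k$, are algebraically independent over $k$. Countably many such points can be chosen jointly generic, because $\mathbb C$ has infinite transcendence degree over $k$.

## 3 Algebraic Complexity Theory Background

**Theorem 3.1** (Strassen [Str73]). *Over any field, $L(Q_{\le d})\le\mathrm{poly}(L(Q),d)$. Over an infinite field, if a polynomial $P$ has a size-$s$ circuit with divisions, then $L(P)\le\mathrm{poly}(s,\deg P)$.*

**Theorem 3.2** (Valiant [Val79]). *Over $\mathbb C$, $\mathsf{VP}=\mathsf{VNP}$ if and only if $L(\mathrm{perm}_n)\le\mathrm{poly}(n)$. A multilinear family in polynomially many variables lies in $\mathsf{VNP}$ if its coefficients are $0$ or $1$ and are computable in polynomial time from the exponent vector.*

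**Proposition 3.3** ([FSTW16, Section 4.1]). *If a system and a refutation have circuits of size $s$, then there is a linear refutation of size $\mathrm{poly}(s)$ and no larger degree.*

The degree assertion follows from their construction. It partitions the monomials of $C$ to write $C=\sum_iC_i(x,y)y_i$, and outputs $\sum_iC_i(x,f(x))y_i$.

We also use two standard facts about dimension.

**Fact 3.4.**

1. *If a closed set defined over a field $k'\subseteq\mathbb C$ contains a point of transcendence degree $r$ over $k'$, then its dimension is at least $r$.*
2. *A nonconstant polynomial function on an irreducible complex affine variety $X$ takes all but finitely many values. Each nonempty level set has dimension $\dim X-1$.*

## 4 Lower Bounds for IPS via the Permanent

We first find a derivation in which one multiplier must contain the permanent. We then force low-degree refutations to use this derivation.

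### 4.1 Derivations

For $n\ge2$, put
$$h=\prod_{i=1}^n\sum_{j=1}^na_{ij}x_j,\qquad \mu=x_1\cdots x_n.$$
Every monomial of degree $n$ in $x$, other than $\mu$, contains a square. Hence
$$h\equiv\mathrm{perm}(a)\,\mu\pmod{x_1^2,\dots,x_n^2}.\tag{1}$$
Let $F_n$ consist of the axiom $q_n$ and, for $i\in[n]$, the axioms
$$x_i^2,\qquad \ell_i-\sum_ja_{ij}x_j,\qquad p_i-p_{i-1}\ell_i,\qquad q_i-q_{i-1}x_i.$$
Here $p_0=q_0=1$, and the other $\ell_i,p_i,q_i$ are new variables. The *intended substitution* replaces them by the polynomials they define. It sends $p_n$ to $h$ and $q_n$ to $\mu$. All these polynomials vanish at $x=0$.

**Theorem 4.1.** *The variable $p_n$ has a linear derivation of degree at most $2n$ from $F_n$. Every derivation of $p_n$, of any degree, has size $\Omega(L(\mathrm{perm}_n))$. Polynomial-size derivations exist if and only if $\mathsf{VP}=\mathsf{VNP}$.*

*Proof.* **Upper bound.** Telescoping the defining axioms gives linear derivations of $p_n-h$ and $q_n-\mu$. They have polynomial size and degrees at most $2n$ and $n$, respectively.

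Let $H_j(b)=\sum_\pi\prod_i b_{i,\pi(i)}$, where $\pi$ ranges over the maps $[n]\to[n]$ whose least repeated value is $j$. Substituting $b_{il}=a_{il}x_l$ gives a polynomial $x_j^2h_j$, and
$$h=\mathrm{perm}(a)\,\mu+\sum_jh_jx_j^2.$$
These identities derive $p_n$ in degree at most $2n$. By Theorem 3.2, the $H_j$ lie in $\mathsf{VNP}$. If $\mathsf{VP}=\mathsf{VNP}$, then Theorem 3.1 gives small circuits for the $h_j$, so the derivation has polynomial size.

**Lower bound.** Let $C$ be any derivation, and let $y_*$ be the placeholder for $q_n$. Apply the intended substitution and work modulo the $x_j^2$. Every axiom except $q_n$ vanishes, and $\mu^2$ and all $x_j\mu$ vanish as well. Since $C$ is zero at $y=0$, we obtain
$$h\equiv\mu\cdot\frac{\partial C}{\partial y_*}\Big|_{x=\ell=p=q=0,\ y=0}.$$
By (1), this derivative equals $\mathrm{perm}(a)$. Taking one partial derivative increases circuit size by a constant factor. ∎

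### 4.2 Refutations

Let $E=2^r$ be the least power of two that is at least $n^2$. Introduce variables $\zeta,v_0,\dots,v_{r-1}$, and write $v_r=p_n$ and $v_{r+1}=0$. The system $G_n$ consists of $F_n$ together with
$$1-\zeta v_0,\qquad v_j^2-v_{j+1}\quad(0\le j\le r).$$

**Theorem 4.2.** *The quadratic system $G_n$ has the following properties.*

1. *It has a refutation of size $O(\log n)$ and degree at most $2E+r+2$.*
2. *$E\le D_0(G_n)\le E+2n$.*
3. *Every linear refutation $C$ of degree below $2E$ satisfies $L^C(\mathrm{perm}_n)\le\mathrm{poly}(n)$.*

*In particular, if $\mathsf{VP}\ne\mathsf{VNP}$, then $G_n$ has no polynomial-size IPS refutations of degree below $2E$.*

*Proof.* **Upper bounds.** Put $\rho_j=1-\zeta^{2^j}v_j$. Then $\rho_0$ is an axiom, and
$$\rho_{j+1}=(1+\zeta^{2^j}v_j)\rho_j+\zeta^{2^{j+1}}(v_j^2-v_{j+1}).$$
By induction, $\rho_j$ has a linear derivation of size $O(j+1)$ and degree at most $2^j+j+1$. Since $\rho_{r+1}=1$, this proves the first claim.

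We also have $1=\rho_r+\zeta^Ep_n$. Theorem 4.1 and $r+1\le2n$ therefore give $D_0\le E+2n$.

**Extracting the permanent.** Take a linear refutation of degree below $2E$. Apply the intended substitution, together with $\zeta=t^{-1}$ and $v_j=t^{2^j}$ for $j<r$. Multiplying by $t^{2E-1}$ clears all denominators and gives
$$t^{2E-1}=A\,(t^E-h)+A'h^2+B\mu+\sum_jB_jx_j^2\tag{2}$$
in $\mathbb C[a,x,t]$.

Define a $\mathbb C[a,x]$-linear map $\varphi$ by
$$\varphi(t^{E-1})=1,\qquad\varphi(t^{2E-1})=h,\qquad\varphi(t^i)=0\text{ for all other }i\ge0.$$
The value $\varphi(t^i(t^E-h))$ is $-h^2$ when $i=2E-1$ and is zero otherwise. Applying $\varphi$ to (2) thus gives
$$h\equiv\varphi(B)\,\mu\pmod{h^2,x_1^2,\dots,x_n^2}.$$
The polynomial $h^2$ is homogeneous of degree $2n$ in $x$. Comparing coefficients of $\mu$ therefore yields
$$\mathrm{perm}(a)=\varphi(B)|_{x=0}=\mathrm{Coeff}_{t^{E-1}}\bigl(B|_{x=0}\bigr).$$
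The degree of $B$ in $t$ is $O(E^2)$. For each nonzero value of $t$, one call to $C$ computes $B|_{x=0}$: set $y_*=1$ and all other placeholders to zero, and rescale. Interpolation proves the third claim. Proposition 3.3 extends the size lower bound to non-linear refutations.

**Degree lower bound.** If the degree were below $E$, we could multiply by $t^{E-1}$ instead. Applying $\varphi$ and setting $x=0$ would give $1=0$. ∎

## 5 Simulating Generic Oracles

In this section we show that a generic member of an affine space is of no computational use if the space can be described cheaply on every small set of points.

### 5.1 The Strategy

**Definition 5.1.** Let $c$ be a nondecreasing function. An affine space $\mathcal A$ of polynomials has *local cost $c$* if the following holds for every field $K\supseteq\mathbb C$ and every list $S$ of $T$ points over $K$. Some straight-line program computes a frame of $\mathcal A_K|_S$ in at most $c(T)$ field operations, starting from the coordinates of $S$ and complex constants.

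The program may depend on $S$. In particular, choosing a basis or a pivot costs nothing. This is appropriate because our circuits are non-uniform.

We will answer each oracle call with any value consistent with the earlier answers. For this to work, the circuit must be correct for an entire affine space of oracles, whereas it is given to be correct for only one. We address this first.

### 5.2 Removing the Dependence on the Oracle

Let $\mathcal A=\mathcal A_1\times\dots\times\mathcal A_r$ be a product of affine spaces of polynomials. A *query* evaluates one component at one point. A *$j$-slice* of an affine subspace is a nonempty subspace obtained by prescribing the answers to at most $j$ queries.

**Lemma 5.2.** *Let $\Phi$ be a circuit with at most $T$ oracle gates, and let $P$ be a polynomial. Suppose the closed set*
$$\mathcal C=\{O\in\mathcal A:\Phi^O=P\}$$
*is nonempty and has dimension at least $\dim\mathcal A-e$. Then $\mathcal C$ contains an $eT$-slice of $\mathcal A$.*

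*Proof.* Define the *deficiency* of an affine subspace $\mathcal B$ to be $\dim\mathcal B-\dim(\mathcal C\cap\mathcal B)$, or infinity if the intersection is empty.

Starting from $\mathcal A$, pass to a $T$-slice of smaller deficiency whenever one exists. This happens at most $e$ times. We reach an $eT$-slice $\mathcal B$ of finite deficiency $e'$, none of whose $T$-slices has smaller deficiency. We claim that $\mathcal B\subseteq\mathcal C$.

Suppose not. Then for some complex input $\alpha$, the polynomial function
$$\Psi(O)=\Phi^O(\alpha)-P(\alpha)$$
is not identically zero on $\mathcal B$. Order the oracle gates topologically. Starting from $\mathcal B_0=\mathcal B$, we construct $j$-slices $\mathcal B_j$ of $\mathcal B$ such that:

- on input $\alpha$, the first $j$ oracle gates have constant values as $O$ ranges over $\mathcal B_j$;
- $\Psi$ is not identically zero on $\mathcal B_j$;
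- $\mathcal B_j$ has deficiency at most $e'$.

The inputs of oracle gate $j+1$ are constant on $\mathcal B_j$. Its value is therefore the answer to a fixed query, which is an affine function $\lambda$ of $O$. If $\lambda$ is constant on $\mathcal B_j$, take $\mathcal B_{j+1}=\mathcal B_j$.

Otherwise, let $X$ be an irreducible component of $\mathcal C\cap\mathcal B_j$ of largest dimension. If $\lambda$ were constant on $X$, prescribing that value would lower $\dim\mathcal B_j$ while retaining $X$. This would give a $T$-slice of $\mathcal B$ with deficiency below $e'$, which is impossible.

By Fact 3.4, all but finitely many level sets of $\lambda$ thus meet $X$ in dimension $\dim X-1$. Only finitely many of these parallel hyperplanes of $\mathcal B_j$ lie in the zero set of $\Psi$. Any other one can serve as $\mathcal B_{j+1}$.

After the last oracle gate, $\Psi$ is a nonzero constant on the resulting slice. But this slice has finite deficiency, so it meets $\mathcal C$, where $\Psi$ vanishes. This is a contradiction. ∎

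### 5.3 The Simulation

**Theorem 5.3.** *Let $\mathcal A_1,\dots,\mathcal A_r$ be defined over a countable field $k\subseteq\mathbb C$ and have local cost $c$. Let $O$ be generic over $k$ in their product $\mathcal A$. Then every $P\in k[z]$ with $L^O(P)\le T$ satisfies*
$$L(P)\le\mathrm{poly}\bigl(T,\ \deg P,\ c(T^2+T)\bigr).$$

*Proof.* Let $\Phi$ be a size-$T$ circuit with $\Phi^O=P$.

**Fixing a slice.** Let $k'$ be generated over $k$ by the at most $T$ constants of $\Phi$. The set $\mathcal C$ of Lemma 5.2 is defined over $k'$ and contains $O$. The transcendence degree of $O$ over $k'$ is at least $\dim\mathcal A-T$. By Fact 3.4 and Lemma 5.2, there is a $T^2$-slice $\mathcal B$ all of whose members make $\Phi$ compute $P$.

This statement is a polynomial identity in $z$ and the affine coordinates of $\mathcal B$. It remains true when those coordinates take values in $K=\mathbb C(z)$. Hence evaluating $\Phi$ over $K$ at the input $z$ gives $P(z)$ for every oracle in $\mathcal B_K$.

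**Answering the queries.** We evaluate $\Phi$ gate by gate over $K$. We maintain a list of queries and answers that is consistent with some member of $\mathcal A_K$. Initially the list consists of the conditions defining $\mathcal B$.

Suppose the next gate queries component $i$ at a point $u$. Let $S$ consist of $u$ and all earlier query points for that component, so $|S|\le T^2+T$. Compute a frame of $(\mathcal A_i)_K|_S$. By consistency, this space contains a vector matching the earlier answers. Find one by Gaussian elimination in $O(|S|^3)$ operations, and answer with its coordinate at $u$. The list remains consistent.

**Conclusion.** All answers agree with a single member of $\mathcal B_K$, so the output is $P(z)$. Each choice of a program or pivot concerned fixed rational functions, and can be built into the computation. We have therefore obtained a circuit with divisions for $P$, of size polynomial in $T$ and $c(T^2+T)$. Theorem 3.1 removes the divisions. ∎

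## 6 Refutations That Do Not Help

We now construct a space of refutations with small local cost. We then combine these spaces into one oracle and treat constant depth.

### 6.1 General Circuits

Let $f$ be unsatisfiable and defined over $k$. Fix a linear refutation $g\cdot y$ of degree $D_0=D_0(f)$. By linear algebra, we may take it over $k$. Define
$$\mathcal K_D=\mathrm{span}\bigl\{x^a(f_jy_i-f_iy_j):\ |a|+\deg f_i+\deg f_j\le D\bigr\},\qquad
\mathcal R_D=g\cdot y+\mathcal K_D.$$
Every element of $\mathcal K_D$ vanishes at $y=f$. For $D\ge D_0$, the space $\mathcal R_D$ thus consists of linear refutations of degree at most $D$.

Since $g\cdot f=1$, every tuple $\gamma$ of polynomials satisfies
$$\gamma\cdot y-(\gamma\cdot f)(g\cdot y)=\sum_{i,j}\gamma_ig_j\,(f_jy_i-f_iy_j).\tag{3}$$
If $\deg\gamma_if_i\le D'$ for all $i$, then the right side lies in $\mathcal K_{D'+D_0}$, over the field of coefficients of $\gamma$. Taking $D'=D_0$ is the source of the factor two.

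**Lemma 6.1.** *If $f$ has a circuit of size $s$ and $D\ge2D_0$, then $\mathcal R_D$ has local cost $O(T^3s\log D)$.*

*Proof.* Let $S$ be a list of $T$ points in $K^n\times K^m$. Consider the restrictions to $S$ of the polynomials $x^af_i$ of degree at most $D_0$. Their span contains the all-ones vector, since $g\cdot f=1$.

Choose a basis among them and express the all-ones vector in that basis. This gives $\gamma\in K[x]^m$, with at most $T$ monomials in total, such that $\deg\gamma_if_i\le D_0$ and $\gamma\cdot f=1$ on $S$. Restricting (3) to $S$ shows that
$$(\mathcal R_D)_K|_S=(\gamma\cdot y)|_S+(\mathcal K_D)_K|_S.\tag{4}$$
The right side does not involve $g$. Its direction space is spanned by the restrictions of at most $T$ of the generators of $\mathcal K_D$.

Evaluating $f$ on $S$ takes $O(Ts)$ operations. Evaluating the $O(T)$ chosen monomials takes $O(T^2n\log D)$ by repeated squaring. Solving for $\gamma$ and assembling the frame takes $O(T^3)$. ∎

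**Theorem 6.2.** *Let $k\subseteq\mathbb C$ be a countable field. Let $f$ be an unsatisfiable system over $k$ with a circuit of size $s$. Then $f$ has a linear refutation $C$ of degree at most $2D_0(f)$ such that every $P\in k[z]$ satisfies*
$$L(P)\le\mathrm{poly}\bigl(L^C(P),\ \deg P,\ s,\ \log D_0(f)\bigr).$$

*Proof.* Take $C$ generic over $k$ in $\mathcal R_{2D_0}$, and apply Lemma 6.1 and Theorem 5.3. ∎

If $\mathsf{VP}\ne\mathsf{VNP}$, Theorem 4.2 shows that no smaller constant can replace $2$.

### 6.2 A Single Oracle for All Systems

To obtain one polynomial for each input length, we select among exponentially many spaces using boolean variables $w$. Plain multilinear interpolation would expose exponential sums at non-boolean points. Following [AW09], we hide these sums with multiples of $w_j^2-w_j$.

For $u\in\{0,1\}^N$, let $\delta_u(w)$ be the multilinear indicator of $u$.

**Lemma 6.3.** *For each $u\in\{0,1\}^N$, let $\mathcal A_u$ be an affine space of polynomials of degree at most $D$ in variables $\xi$, with local cost $c$. Define*
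$$\mathcal J=\Bigl\{\sum_j(w_j^2-w_j)B_j(w,\xi):\deg B_j\le2N+D\Bigr\},\qquad
\mathcal A=\sum_u\delta_u(w)\mathcal A_u+\mathcal J.$$
*Then $\mathcal A$ has local cost $T\,c(T)+\mathrm{poly}(T,N,|\xi|,D)$, and every $O\in\mathcal A$ satisfies $O(u,\xi)\in\mathcal A_u$ for all $u$.*

*Proof.* The second claim is immediate. For the first, fix a list $S$ of $T$ points over $K$. Choose a set $U$ of at most $T$ strings such that the vectors $\delta_v|_S$, for $v\in U$, span all the $\delta_u|_S$.

For $u\notin U$, there is a polynomial
$$m_u=\delta_u-\sum_{v\in U}\alpha_v\delta_v$$
over $K$ that vanishes on $S$. It has $m_u(u)=1$. Hence $\delta_u(1-m_u)$ agrees with $\delta_u$ on $S$, vanishes on the boolean cube, and has degree at most $2N$.

Reduction by the $w_j^2-w_j$ does not raise degree. So for every $A\in(\mathcal A_u)_K$, the polynomial $\delta_u(1-m_u)A$ lies in $\mathcal J_K$. It follows that
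$$\mathcal A_K|_S=\sum_{u\in U}\bigl(\delta_u\,(\mathcal A_u)_K\bigr)|_S+\mathcal J_K|_S.$$
Compute frames for the at most $T$ spaces indexed by $U$. The last summand is spanned by the restrictions of at most $T$ monomial multiples of the $w_j^2-w_j$. Add the base points, and retain at most $T$ spanning vectors. ∎

Fix a standard binary encoding of boolean systems given by formulas with rational constants. We assume that a string of length $N$ describes at most $N$ axioms in at most $N$ variables, with total formula size at most $N$. This includes CNFs and subset-sum instances with binary weights.

**Theorem 6.4.** *Let $\chi:\{0,1\}^*\to\overline{\mathbb Q}$ be any function. There is a family $O=(O_N)$, where $O_N$ has $O(N)$ variables and degree $O(N)$, with the following properties.*

1. *Every unsatisfiable boolean system of length $N$ has a refutation $C$ with $L^O(C)=O(N)$.*
2. *The restriction of $\chi$ to $\{0,1\}^N$ is computed by an oracle circuit of size $O(N)$.*
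3. *Every $P\in\overline{\mathbb Q}[z]$ satisfies $L(P)\le\mathrm{poly}(L^O(P),\deg P)$.*

*Proof.* If $u\in\{0,1\}^N$ encodes an unsatisfiable boolean system, its Nullstellensatz degree is at most $2N$. Let $\mathcal A_{0u}$ be its space $\mathcal R_{4N}$. For other $u$, let $\mathcal A_{0u}=\{0\}$. For every $u$, let $\mathcal A_{1u}=\{\chi(u)\}$.

Regard these as spaces of polynomials in $2N$ variables, and combine them by Lemma 6.3 using $N+1$ selector variables. The resulting space is defined over $\overline{\mathbb Q}$ and has local cost $\mathrm{poly}(T,N)$. Choose the $O_N$ jointly generic in these spaces.

The first two properties need one oracle gate each. A circuit of size $T$ can call $O_N$ only when $N\le T$, so the third follows from Theorem 5.3. ∎

### 6.3 Constant-Depth Circuits

Gaussian elimination does not preserve constant depth. When the target has degree $d$, we can replace it by a truncated geometric series, at the price of a larger refutation degree.

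**Theorem 6.5.** *Let $f$ be an unsatisfiable system over a countable field $k\subseteq\mathbb C$, with constant-depth circuits of size $s$. Let $D=(d+2)D_0(f)$, and let $C$ be generic over $k$ in $\mathcal R_D$. Suppose $P\in k[z]$ has degree at most $d$ and has a constant-depth oracle circuit of size $T$ using $C$. Then $P$ has an ordinary constant-depth circuit of size $\mathrm{poly}(T,s,D)$.*

The new depth and the exponent depend only on the given depths.

*Proof.* Let $\Phi$ be the oracle circuit. As in Theorem 5.3, it computes $P$ for every member of some $T^2$-slice $\mathcal B$ of $\mathcal R_D$. Choose $C_1\in\mathcal B$. Let $S$ consist of the points defining $\mathcal B$ and the points queried by $\Phi^{C_1}$ at $z=0$.

**Construction.** Take $\gamma$ as in Lemma 6.1, over $\mathbb C$. By (4), there is a combination $\kappa$ of at most $|S|$ generators of $\mathcal K_D$ such that $C_1=\gamma\cdot y+\kappa$ on $S$. Define
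$$e=1-\gamma\cdot f,\qquad \gamma'=(1+e+\dots+e^d)\gamma,$$
$$\widetilde C=\gamma'\cdot y+\kappa,\qquad C_2=\widetilde C+e^{d+1}(g\cdot y).$$
Since $\gamma$ and $\kappa$ have few terms, $\widetilde C$ has a constant-depth circuit of size $\mathrm{poly}(T,s,D)$.

**Correctness.** We have $\gamma'\cdot f=1-e^{d+1}$ and $\deg\gamma'_if_i\le(d+1)D_0$. Applying (3) to $\gamma'$ gives
$$C_2-g\cdot y-\kappa=\gamma'\cdot y-(\gamma'\cdot f)(g\cdot y)\in\mathcal K_D.$$
Thus $C_2\in\mathcal R_D$. Since $e$ vanishes on $S$, the polynomials $C_1$ and $C_2$ agree there. Hence $C_2\in\mathcal B$ and $\Phi^{C_2}=P$.

At $z=0$, the circuit $\Phi^{C_2}$ makes the same queries as $\Phi^{C_1}$. At each oracle gate, the value of $e$ therefore has zero constant term in $z$. By induction on the gates, $\Phi^{\widetilde C}$ and $\Phi^{C_2}$ agree modulo $(z)^{d+1}$. It follows that $P=(\Phi^{\widetilde C})_{\le d}$.

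**Complexity.** The circuit $\Phi^{\widetilde C}$ has polynomial size and constant depth, and hence polynomial degree. Interpolation extracts its part of degree at most $d$ with a constant increase in depth. ∎

Extension variables produce axioms with small constant-depth circuits. Theorem 6.5 therefore applies to any such encoding of a hard axiom, provided its Nullstellensatz degree is polynomial. That is automatic for boolean encodings with constant-degree axioms.

We next consider the matrix identities. The example $XY=I$, $YX=2I$ suggested in [FSTW16] is refuted over $\mathbb C$ by taking traces. We use the full negation of the implication $XY=I\Rightarrow YX=I$.

**Corollary 6.6.** *For $n\times n$ symbolic matrices $X,Y,Z$, the system*
$$XY-I=0,\qquad\sum_{i,j}Z_{ij}(YX-I)_{ij}=1$$
*has a refutation of degree $O(n^2)$ relative to which $\det_n$ has no polynomial-size constant-depth circuits. The same holds with the boolean axioms added.*

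*Proof.* We have
$$YX-I=\det(Y)\,\mathrm{adj}(X)(XY-I)X+(1-\det(XY))(YX-I).$$
Moreover, $1-\det(XY)$ is a polynomial of degree $n$, without constant term, in the entries of $XY-I$. Hence $D_0\le2n+3$, and adding axioms cannot increase $D_0$.

Apply Theorem 6.5 with $d=n$. The conclusion follows because the determinant has no polynomial-size constant-depth circuits over $\mathbb C$ [LST21]. ∎

## 7 Explicit Refutations of Larger Degree

So far a reduction has had to compute a fixed polynomial exactly. A more general reduction might output any member of a set of hard polynomials, or only approximate its target, as in [AF22]. Two direct constructions handle these reductions, using refutations of larger degree.

**Proposition 7.1.** *Work over a field of characteristic $p$, and let $q>d$ be a power of $p$. Every unsatisfiable system $f$ of circuit size $s$ has a refutation $C$ of degree at most $qD_0(f)$ such that, for every polynomial $Q$,*
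$$L(Q_{\le d})\le\mathrm{poly}(L^C(Q),s,q).$$

*Proof.* Let $g\cdot y$ be a refutation of least degree. Raising $g\cdot f=1$ to the power $q$ shows that $C=\sum_ig_i^qf_i^{q-1}y_i$ is a refutation.

If an oracle gate has $x$-inputs $u(z)$, then $g_i(u(z))^q\equiv g_i(u(0))^q$ modulo $(z)^q$. Replace these factors by the corresponding constants at every oracle gate, and truncate using Theorem 3.1. ∎

**Proposition 7.2.** *Every unsatisfiable boolean system over $\mathbb C$ of circuit size $s$ has a refutation $C$, possibly of exponential degree, such that for all $Q$ and $d$,*
$$L(Q_{\le d})\le\mathrm{poly}(L^C(Q),s,d).$$

*Proof.* We build a refutation of size $\mathrm{poly}(s)$ using extra gates for arbitrary polynomials in three variables. This suffices. In a circuit for $Q$, replace each such gate by its order-$d$ Taylor polynomial at the point it receives when $z=0$, and then truncate.

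For an interval $I\subseteq[n]$, put $t_I=\sum_{i\in I}2^{i-1}x_i$, and write $t=t_{[n]}$. Let $R_I$ be the monic squarefree polynomial whose roots are the values of $t_I$ on the cube. We use that a polynomial vanishing on a product of finite sets lies in the ideal generated by their univariate vanishing polynomials.

If $I$ extends $I'$ by one index $i$, this expresses $R_I(t_I)$ as a combination of $R_{I'}(t_{I'})$ and $x_i^2-x_i$. The multipliers are polynomials in $t_{I'}$ and $x_i$. We can thus derive every $R_I(t_I)$ with polynomially many gates.

Choose univariate polynomials $b_i$ such that $b_i(t)=x_i$ on the cube. The same fact derives $x_i-b_i(t)$, with multipliers that are polynomials in $t_{[1,i-1]}$, $x_i$ and $t_{[i+1,n]}$. Call this derivation $Y_i(x,y)$. Then
$$f_j(x-Y)-f_j(x)+y_j$$
is a derivation of $f_j(b(t))$.

The univariate polynomials $f_j\circ b$ and $R_{[n]}$ have no common root. Their Bézout coefficients, applied to $t$, complete the refutation. ∎

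Both simulations remain valid when the oracle circuit has constants that are rational functions of a parameter $\varepsilon$. They therefore also apply to approximate computation.

## 8 Discussion

The hardness of the permanent transfers to unrestricted IPS derivations, and to refutations of degree almost twice the minimum. Black-box reductions carry it no further. Our results do not suggest that IPS is polynomially bounded. They leave room for arguments that inspect the circuit of a refutation, or that prove a functional lower bound directly. Several questions remain.

1. The systems of Section 4 are not boolean. What is the corresponding degree threshold for CNFs?
2. Does Theorem 6.2 extend to approximate reductions in characteristic zero while keeping the degree polynomial?
3. The proof of Proposition 7.2 shows that a super-polynomial IPS lower bound for boolean systems with small axioms requires one for certain trivariate polynomials of exponential degree. Can the new circuit lower bound techniques reach such polynomials?
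4. Dynamic proofs with multilinear lines cannot freely add the relations used in Section 6. Does $\mathsf{VP}\ne\mathsf{VNP}$ imply lower bounds for those proofs?

## References

- **[AF22]** R. Andrews and M. A. Forbes. Ideals, determinants, and straightening: proving and using lower bounds for polynomial ideals. STOC 2022.
- **[AGHT20]** Y. Alekseev, D. Grigoriev, E. A. Hirsch and I. Tzameret. Semi-algebraic proofs, IPS lower bounds, and the τ-conjecture: can a natural number be negative? STOC 2020.
- **[AW09]** S. Aaronson and A. Wigderson. Algebrization: a new barrier in complexity theory. *ACM Trans. Comput. Theory*, 2009.
- **[BCF+17]** E. Ben-Sasson, A. Chiesa, M. A. Forbes, A. Gabizon, M. Riabzev and N. Spooner. Zero knowledge protocols from succinct constraint detection. TCC 2017.
- **[BHLS26]** A. R. Behera, M. R. D. Hansen, N. Limaye and S. Srinivasan. Separation results for constant-depth and multilinear ideal proof systems. arXiv:2601.06299.
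- **[Bro87]** W. D. Brownawell. Bounds for the degrees in the Nullstellensatz. *Ann. of Math.*, 1987.
- **[Bür00]** P. Bürgisser. *Completeness and Reduction in Algebraic Complexity Theory*. Springer, 2000.
- **[FSTW16]** M. A. Forbes, A. Shpilka, I. Tzameret and A. Wigderson. Proof complexity lower bounds from algebraic circuit complexity. CCC 2016.
- **[GHT22]** N. Govindasamy, T. Hakoniemi and I. Tzameret. Simple hard instances for low-depth algebraic proofs. FOCS 2022.
- **[GP14]** J. A. Grochow and T. Pitassi. Circuit complexity, proof complexity, and polynomial identity testing. FOCS 2014.
- **[HLT24]** T. Hakoniemi, N. Limaye and I. Tzameret. Functional lower bounds in algebraic proofs: symmetry, lifting, and barriers. STOC 2024.
- **[HLT26]** T. Hakoniemi, N. Limaye and I. Tzameret. Hard CNF instances for ideal proof systems. arXiv:2605.04544.
- **[Kal89]** E. Kaltofen. Factorization of polynomials given by straight-line programs. *Randomness and Computation*, 1989.
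- **[LST21]** N. Limaye, S. Srinivasan and S. Tavenas. Superpolynomial lower bounds against low-depth algebraic circuits. FOCS 2021.
- **[MM82]** E. W. Mayr and A. R. Meyer. The complexity of the word problems for commutative semigroups and polynomial ideals. *Adv. Math.*, 1982.
- **[Raz26]** R. Raz. Exponential lower bounds for non-commutative circuits. arXiv:2612.06725.
- **[ST21]** R. Santhanam and I. Tzameret. Iterated lower bound formulas: a diagonalization-based approach to proof complexity. STOC 2021.
- **[Str73]** V. Strassen. Vermeidung von Divisionen. *J. Reine Angew. Math.*, 1973.
- **[Unr07]** D. Unruh. Random oracles and auxiliary input. CRYPTO 2007.
- **[Val79]** L. G. Valiant. Completeness classes in algebra. STOC 1979.
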